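\documentclass[letterpaper, DIV=17]{scrartcl}
\usepackage{amssymb, amsthm, mathtools}
\usepackage[english]{babel}
\usepackage{hyperref}
\setkomafont{disposition}{\normalfont\bfseries}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\1}{\mathbf 1}

\begin{document}
\title{On Numbers Which Are Uniformly Recurrent in Every Base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether an irrational number can have uniformly recurrent expansions in two multiplicatively independent bases. We show that this can happen in all integer bases at once, and for a set of numbers of Hausdorff dimension one. In fact, for any family of pairwise independent bases we construct minimal invariant subsets of the circle, one for each base, such that arbitrary translates of them have an intersection of dimension close to one. Uniform recurrence in some bases can be combined with dense orbits in all bases independent of them. Finally, we show that the Shmerkin--Wu bound in Furstenberg's intersection problem cannot be improved for minimal sets. The main step is a controllability statement for the relative position of the digit grids of different bases.
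\end{abstract}

\smallskip
\noindent\textbf{Keywords.} Digit expansions; uniform recurrence; minimal sets; multiplicatively independent bases; Hausdorff dimension.\\
\noindent\textbf{MSC}: Primary 11K16, 37B20; \, Secondary 11A63, 28A80, 37B05.

\section{Introduction}

The comparison of the expansions of one real number in different bases starts with Cassels and Schmidt, who showed that normality depends on the base~\cite{Cass59,Sch60,Sch62}. Furstenberg then proposed the principle that the expansions of an irrational number in two independent bases cannot both be highly structured~\cite{Fur70}. Versions of this principle hold for jointly invariant closed sets~\cite{Fur67}, for typical points of invariant measures~\cite{Hoch26,Host95} and for intersections of invariant sets~\cite{Shm19,Wu19}. Much less is known about individual numbers. In this paper we test the principle on uniform recurrence, the topological substitute for periodicity.

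Let us fix the terminology. A base is an integer $b\ge2$, and two bases $p,q$ are independent if $\log p/\log q\notin\Q$. We write $\T:=\R/\Z$ and $T_bx:=bx \pmod 1$. A nonempty closed set $Y\subseteq\T$ with $T_bY\subseteq Y$ is $T_b$-minimal if it has no proper subset with the same properties. An irrational number is \emph{uniformly recurrent in base $b$} if every word which occurs in the expansion of its fractional part occurs there infinitely often with bounded gaps. This holds exactly when its $T_b$-orbit returns to every neighborhood of the starting point with bounded gaps, and exactly when it lies in a $T_b$-minimal set~\cite[Chapter~1]{Fur81}. A number is \emph{disjunctive in base $b$} if its $T_b$-orbit is dense. Throughout, $\dim$ denotes Hausdorff dimension.

Can an irrational number be uniformly recurrent in two independent bases? In other words, can an infinite $T_p$-minimal set meet an infinite $T_q$-minimal set? The known results point towards disjointness. An irrational number cannot be Sturmian in both bases, by Bugeaud and Kim~\cite{BK17}, nor automatic in both, by Adamczewski and Faverjon~\cite{AF20}. Hochman recently proved that a residual subset of any infinite $T_p$-minimal set consists of numbers which are disjunctive in base $q$, so the intersection is nowhere dense in either set~\cite{Hoch26}. In the other direction, Schmidt's game yields many numbers which are disjunctive in no base~\cite{Sch66}, and Bugeaud showed that such numbers can have small entropy in a given base~\cite{Bug12}. These constructions make certain words absent, whereas uniform recurrence requires arbitrarily long words to be present. We have not seen the question recorded in print, and to our knowledge it was undecided even for the bases $2$ and $3$. We answer it as follows.

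\begin{theorem}\label{thm:1}
The irrational numbers which are uniformly recurrent in every base form a set of Hausdorff dimension $1$. More generally, split the bases into two classes $\mathcal S$ and $\mathcal R$ so that dependent bases lie in the same class. Then the irrational numbers which are uniformly recurrent in every base of $\mathcal S$ and disjunctive in every base of $\mathcal R$ form a set of Hausdorff dimension $1$.
\end{theorem}

The condition on the two classes is necessary, since both properties are the same for $b$ and $b^r$. The second assertion is thus a topological counterpart of Schmidt's theorem on normality~\cite{Sch62}. We do not obtain normality in the bases of $\mathcal R$.

Theorem~\ref{thm:1} follows from a stronger statement, in which the minimal sets are fixed in advance and may be translated at will.

\begin{theorem}\label{thm:2}
Let $b_1,b_2,\ldots$ be a finite or infinite sequence of pairwise independent bases, let $S$ be a set of indices, and let $0<d<1$. There are $T_{b_i}$-minimal sets $Y_i$, $i\in S$, with the following property. For every choice of points $a_i\in\T$ there is a compact set $K\subseteq[-1,1]$ with $\dim K\ge d$ such that every $x\in K$ satisfies
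\[
 x+a_i\in Y_i\quad(i\in S),\qquad
 x+a_i\text{ is disjunctive in base }b_i\quad(i\notin S).
\]
\end{theorem}

In particular, the sum of a $T_2$-minimal set and a $T_3$-minimal set can be the whole circle. For two minimal sets of the same base this is impossible, because minimal sets are restricted in the sense of Furstenberg~\cite[Part~III]{Fur67}.

For one base it suffices to copy longer and longer prefixes into the expansion. With two bases there is an obstacle. While a long binary prefix is being copied, the ternary digits on the same scales are determined, yet they must still contain the short ternary prefixes with bounded gaps. They can only be influenced through much earlier digits, and those are already constrained in both bases. We show that any positive amount of remaining freedom is enough to bring the digit grids into a prescribed relative position. This is Proposition~\ref{prop:steer}. Theorems~\ref{thm:1} and~\ref{thm:2} are deduced from it in Section~\ref{sec:construction}, and its proof is the content of Section~\ref{sec:steer}.

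Our last result concerns the size of the minimal sets. For $Y\subseteq\T$, let $\widetilde Y\subseteq\R$ be its periodic lift. Let $p,q$ be independent. Shmerkin~\cite{Shm19} and Wu~\cite{Wu19} proved that a closed $T_p$-invariant set $Y_1$ and a closed $T_q$-invariant set $Y_2$ satisfy
\begin{equation}\label{eq:SW}
 \dim\bigl(\widetilde Y_1\cap(u\widetilde Y_2+v)\bigr)\le\max\{0,\dim Y_1+\dim Y_2-1\}
 \qquad(u\ne0,\ v\in\R).
\end{equation}
Minimal sets come arbitrarily close to this bound, and they do so for all $u>0$ and all $v$.

\begin{theorem}\label{thm:3}
Let $p,q$ be independent bases, let $s_1,s_2\in(0,1)$ and let $0<d<s_1+s_2-1$. There are a $T_p$-minimal set $Y_1$ and a $T_q$-minimal set $Y_2$ with $\dim Y_1\le s_1$ and $\dim Y_2\le s_2$ such that
\[
 \dim\bigl(\widetilde Y_1\cap(u\widetilde Y_2+v)\bigr)\ge d\qquad\text{for all }u>0,\ v\in\R.
\]
\end{theorem}

Furstenberg conjectured that the dimensions of the $T_p$- and $T_q$-orbit closures of an irrational number add up to at least $1$~\cite{Fur70}. This remains open, and our examples are consistent with it. Theorem~\ref{thm:3} shows that the constant $1$ cannot be raised even if both orbit closures are minimal. The proof is in Section~\ref{sec:two}.

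\section{Construction of the minimal sets}\label{sec:construction}

We fix pairwise independent bases $b_1,b_2,\ldots$. Vectors have one real coordinate for each base. We write $\1$ for the vector with all coordinates equal to $1$, and $Q(r)$ for the set of vectors with all coordinates in $[-r,r]$. This set is compact in the product topology. The distance to the nearest integer is denoted by $\|\cdot\|$.

\subsection{States and moves}

Suppose we look at a small interval of the real line and rescale it to unit size. For a suitable $m$, the map $x\mapsto b^mx \pmod 1$ then takes the form $y\mapsto a+\lambda y$ with $1/2<\lambda\le b/2$. The pair $(\lambda,a)$ describes the base-$b$ grid at this and all finer scales. Accordingly, let $X_b$ be the quotient of $[1/2,b/2]\times\T$ by the relation $(1/2,a)\sim(b/2,ba)$. This is the suspension of $T_b$, a compact metrizable space. We always represent its points with $\lambda\in(1/2,b/2]$. Translation by $y\in\R$ and zooming in by a factor $t\ge1$ are the continuous maps
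\[
 (\lambda,a)+y:=(\lambda,a+\lambda y),\qquad Z_t(\lambda,a):=(b^m\lambda/t,\ b^ma),
\]
where $m\ge0$ is the integer with $b^m\lambda/t\in(1/2,b/2]$.

The \emph{phase} of a point $\omega=((\lambda_i,a_i))_i$ of $\prod_iX_{b_i}$ is $\theta(\omega):=(\log\lambda_i/\log b_i \bmod 1)_i$. Put $\alpha:=(1/\log b_i)_i$, and let $G$ be the closure of $\R\alpha$ in $\prod_i\T$. Our space of \emph{states} is the compact set
\[
 X:=\Bigl\{\omega\in\prod_iX_{b_i}:\ \theta(\omega)\in G\Bigr\}.
\]
Vectors and zooms act on $X$ coordinatewise, and
\begin{equation}\label{eq:zoom}
 Z_tZ_{t'}=Z_{tt'},\qquad Z_t(\omega+v)=Z_t\omega+tv,\qquad \theta(Z_t\omega)=\theta(\omega)-(\log t)\alpha.
\end{equation}

We call $B\ge10$ \emph{generic} if $1/\log B$ is not in the $\Q$-span of the numbers $1/\log b_i$. This excludes countably many values, and powers of a generic number are generic. For generic $B$, a character which is trivial on $(\log B)\alpha$ is trivial on $\R\alpha$. Hence every orbit of the rotation by $-(\log B)\alpha$ is equidistributed in $G$.

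Let $B$ be generic and let $U\subseteq X$ be an open set which depends on finitely many coordinates. Consider the condition
\begin{equation}\label{eq:move}
 |\tau|+r/B\le1\qquad\text{and}\qquad\omega+\tau\1+Q(r/B)\subseteq U.
\end{equation}
A real number $\tau$ is a \emph{move} at $\omega$ if this holds with $r=5$, and a \emph{safe move} if it holds with $r=10$. Both conditions are open in $\omega$. The move leads to the state
\[
 \omega^\tau:=Z_B(\omega+\tau\1).
\]
It corresponds to passing from $[-1,1]$ to the subinterval $J_B(\tau):=[\tau-1/B,\tau+1/B]$.

\begin{defn}
Let $0<d<1$ and $C\ge1$. The pair $(U,B)$ is \emph{$(d,C)$-navigable} if for every $\omega\in X$ there is a finitely supported probability measure $\nu_\omega$ on the safe moves at $\omega$ such that
\begin{enumerate}
\item[(N1)] the atoms of $\nu_\omega$ are at least $10/B$ apart and have mass at most $B^{-d}$;
\item[(N2)] $\nu_\omega\{\tau:\ J_B(\tau)\cap I\ne\varnothing\}\le C|I|^d$ for every interval $I$ with $|I|\ge1/B$.
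\end{enumerate}
\end{defn}

This is a covering condition in the spirit of the recurrent compact sets of Moreira and Yoccoz~\cite{MY01}. Condition (N2) is automatic for $C=B$. Its role is to keep $C$ fixed while $B$ grows. Everything rests on the following statement.

\begin{prop}\label{prop:steer}
Let $(U,B)$ be $(d,C)$-navigable and let $O\subseteq X$ be nonempty and open. There is an integer $n_0$ such that from every state some sequence of at most $n_0$ moves leads into $O$.
\end{prop}

We postpone the proof to Section~\ref{sec:steer} and first derive the theorems.

\subsection{Proof of Theorems~\ref{thm:1} and~\ref{thm:2}}

Successive moves $\tau_0,\ldots,\tau_{n-1}$ from $\omega_0=\omega$ lead through the states $\omega_{l+1}:=\omega_l^{\tau_l}$. Put $x_l:=\sum_{m<l}\tau_mB^{-m}$. By~\eqref{eq:zoom} we have $\omega_l=Z_B^l(\omega+x_l\1)$, and the intervals $x_l+[-B^{-l},B^{-l}]$ are nested. We call $x_n$ the \emph{composite} of these moves.

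\begin{lemma}\label{lem:composite}
Suppose that $n\ge2$ and that the last move is safe. Then $|x_n|+10B^{-n}\le1$, and every $\zeta\in\omega+x_n\1+Q(10B^{-n})$ satisfies
\[
 Z_B^l\zeta\in U\quad(0\le l\le n-1),\qquad
 Z_B^l\zeta\in\omega_l+\tau_l\1+Q(1/B)\quad(0\le l\le n-2).
\]
\end{lemma}

\begin{proof}
Let $\zeta=\omega+x_n\1+v$. Then $Z_B^l\zeta=\omega_l+\tau_l\1+v_l$, where $v_{n-1}=B^{n-1}v\in Q(10/B)$ and $v_{l-1}=(\tau_l\1+v_l)/B$. By downward induction, the first condition in~\eqref{eq:move} gives $\tau_l\1+v_l\in Q(1)$, and hence $v_{l-1}\in Q(1/B)$. The second condition then gives $Z_B^l\zeta\in U$. Finally, $x_n\1+v=\tau_0\1+v_0\in Q(1)$ for every choice of $v$.
\end{proof}

The next proposition turns any navigable pair into a family of minimal sets.

\begin{prop}\label{prop:minimal}
Let $S$ be a set of indices. Suppose that $(U_1,B_1)$ is $(d_1,C)$-navigable and that $U_1$ depends only on coordinates in $S$. Let $0<d<d_1$. There are $T_{b_i}$-minimal sets $Y_i$, $i\in S$, and compact sets $K_\omega\subseteq[-1,1]$, $\omega\in X$, with $\dim K_\omega\ge d$, such that for every $x\in K_\omega$ the state $\zeta=\omega+x\1=((\lambda_i,c_i))_i$ has the following properties:
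\begin{enumerate}
\item[(i)] $Z_{B_1}^l\zeta\in U_1$ for all $l\ge0$;
\item[(ii)] $c_i\in Y_i$ for $i\in S$;
\item[(iii)] $c_i$ is disjunctive in base $b_i$ for $i\notin S$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose metrics $\rho_i\le2^{-i}$ on $X_{b_i}$ and put $\rho:=\max_i\rho_i$. By compactness,
\[
 \operatorname{osc}(r):=\sup\{\rho(\omega,\omega+v):\ \omega\in X,\ v\in Q(r)\}\longrightarrow0\qquad(r\to0).
\]
We construct $(d_j,C)$-navigable pairs $(U_j,B_j)$ with measures $\nu^{(j)}_\omega$, where $d_j>d$ and $U_j$ depends only on coordinates in $S$.

Suppose that the $j$th pair is given, and abbreviate $B=B_j$. Let $E_j$ be the set of all states $\omega+\tau\1$ with $\omega\in X$ and $\tau$ safe at $\omega$. Choose a finite $1/j$-dense subset $F_j$ of $E_j$, and put $\eta_j:=1/j+\operatorname{osc}(1/B)$. Write each $e\in F_j$ as $\omega_e+\tau_e\1$ with $\tau_e$ safe at $\omega_e$. The set
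\[
 O_e:=\{\omega:\ \tau_e\text{ is safe at }\omega\text{ and }\rho(\omega+\tau_e\1,e)<1/j\}
\]
is open and contains $\omega_e$. Let $n_0$ be a bound from Proposition~\ref{prop:steer} which is valid for all $O_e$. Choose $f\ge1$ so large that
\[
 n:=f+|F_j|(n_0+1)+1\qquad\text{satisfies}\qquad d_{j+1}:=d_jf/n>d.
\]

From a given state $\omega$ we now make $n$ moves. The first $f$ moves are random, each drawn from the measure $\nu^{(j)}$ at the current state. The remaining moves are determined by these. For each $e\in F_j$ in turn, we steer into $O_e$ and then play $\tau_e$. We fill up with safe moves, of which there is at least one. Let $\nu^{(j+1)}_\omega$ be the law of the composite, and put $B_{j+1}:=B^n$. Let $U_{j+1}$ be the set of states $\zeta$ such that
\begin{enumerate}
\item[(a)] $Z_B^l\zeta\in U_j$ for $0\le l<n$;
\item[(b)] for every $e\in F_j$ there is $l<n$ with $\rho_i((Z_B^l\zeta)_i,e_i)<\eta_j$ for all $i\in S$ with $i\le j$.
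\end{enumerate}
This set is open and depends on finitely many coordinates in $S$. Let $\tau$ be an atom of $\nu^{(j+1)}_\omega$ and let $\zeta\in\omega+\tau\1+Q(10/B_{j+1})$. Lemma~\ref{lem:composite} gives (a), and also the following stronger form of (b):
\begin{equation}\label{eq:visit}
 \text{for every }e\in F_j\text{ there is }l<n\text{ with }\rho(Z_B^l\zeta,e)<\eta_j.
\end{equation}
The same lemma gives $|\tau|+10/B_{j+1}\le1$. So $\tau$ is a safe move at $\omega$ for the new pair.

Let us check navigability. Two of our sequences which first differ at step $l<f$ have composites at distance at least $8B^{-l-1}\ge10B^{-n}$. Each composite has mass at most $B^{-d_jf}=B_{j+1}^{-d_{j+1}}$. This is (N1). For (N2) we may assume that $B^{-n}\le|I|\le1$. If $I$ meets at most one of the new intervals $J_{B_{j+1}}(\tau)$, the bound follows from (N1). Otherwise, let $l<f$ be the length of the longest initial segment common to all sequences whose interval meets $I$. The interval $I^*:=B^l(I-x_l)$ meets $J_B(\tau_l)$ for each of these sequences, and at least two values of $\tau_l$ occur. Thus $|I^*|\ge8/B$, and the total mass of these sequences is at most
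\[
 B^{-d_jl}\,C|I^*|^{d_j}=C|I|^{d_j}\le C|I|^{d_{j+1}}.
\]
This completes the induction.

For fixed $\omega$ and $j$, the intervals $J_{B_j}(\tau)$ around the atoms of $\nu^{(j)}_\omega$ are disjoint. Their union decreases with $j$, and we let $K_\omega$ be the intersection of these unions. The first move in the definition of $\nu^{(j+1)}_\omega$ has law $\nu^{(j)}_\omega$. Hence there is a probability measure $\mu$ on $K_\omega$ which gives each $J_{B_j}(\tau)$ the mass $\nu^{(j)}_\omega\{\tau\}$. By (N2), $\mu(I)\le C|I|^d$ whenever $0<|I|\le1$, and therefore $\dim K_\omega\ge d$.

Let $\Gamma:=\{\omega+x\1:\ \omega\in X,\ x\in K_\omega\}$. Every $\zeta\in\Gamma$ lies in all the sets $U_j$. Iterating (a), we obtain
\begin{equation}\label{eq:always}
 Z_{B_j}^l\zeta\in U_j\qquad(j\ge1,\ l\ge0),
\end{equation}
which contains (i). Moreover, every $\zeta'\in\Gamma$ lies within $\eta_j$ of a point of $F_j$. Let $i\in S$ and $j\ge i$. By~\eqref{eq:always} and (b), each interval $[B_{j+1}^l,B_{j+1}^{l+1})$ contains a number $t$ with $\rho_i(Z_t\zeta_i,\zeta'_i)<2\eta_j$. Note that $\eta_j\to0$.

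It remains to pass from $X_b$ to the circle, where $b=b_i$. The second entry of $Z_t(\lambda,c)$ is $b^mc$ with $m=\log_bt+O(1)$. If $Z_t(\lambda,c)$ is sufficiently close to a given point $(\lambda',c')$, then $b^mc$ or $b^{m+1}c$ is as close to $c'$ as we wish. Let $A_i\subseteq\T$ be the set of the entries $c_i$ of the states in $\Gamma$. We have shown that, for $i\in S$ and $c,c'\in A_i$, the $T_b$-orbit of $c$ visits every neighborhood of $c'$ with bounded gaps. Taking $c'=c$ shows that the orbit closure $Y_i$ of any fixed $c\in A_i$ is minimal. Taking $c'$ arbitrary shows that $A_i\subseteq Y_i$. This is (ii).

If $i\notin S$, the safe moves at a state do not depend on its entry $a_i$. Since $G$ projects onto the $i$th circle, $E_j$ projects onto $X_{b_i}$. By~\eqref{eq:visit}, the points $Z_t\zeta_i$ are $2\eta_j$-dense in $X_{b_i}$ for every $j$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
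Choose $d_1\in(d,1)$ and let $U_1=X$. For large generic $B_1$, the interval $[-1/2,1/2]$ contains at least $B_1^{d_1}$ points which are $10/B_1$ apart, and all of them are safe moves. The uniform measure on them shows that $(U_1,B_1)$ is $(d_1,B_1)$-navigable. Apply Proposition~\ref{prop:minimal}. The point $\omega=((1,a_i))_i$ has phase $0$, so it is a state, and $\omega+x\1=((1,a_i+x))_i$. Thus $K=K_\omega$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let the $b_i$ be the bases which are not perfect powers, and let $S$ be the set of indices with $b_i\in\mathcal S$. Apply Theorem~\ref{thm:2} with all $a_i=0$, discard the rational points of $K$, and let $d\to1$. We only have to pass from a base $b$ to its powers $b^r$.

Let $Y$ be $T_b$-minimal and let $Y'\subseteq Y$ be $T_{b^r}$-minimal. Then $Y$ is the union of the $T_{b^r}$-minimal sets $T_b^jY'$ with $0\le j<r$. So uniform recurrence passes to $b^r$. Next, let $x$ be disjunctive in base $b$ and let $D$ be its $T_{b^r}$-orbit closure. The closed sets $T_b^jD$, $0\le j<r$, cover $\T$, so one of them contains an interval. Since $D\supseteq T_b^{r-j}T_b^jD$, the invariant set $D$ contains an interval too, and hence $D=\T$.
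\end{proof}

\subsection{Proof of Theorem~\ref{thm:3}: two bases}\label{sec:two}

Here we start from a pair which forces runs of equal digits in the two bases on disjoint ranges of scales.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
We take $b_1=p$ and $b_2=q$, so that $G=\T^2$ and $X=X_p\times X_q$. Choose $\delta_i>1-s_i$ and $d_1$ with $d<d_1<1-\delta_1-\delta_2$. For $R\ge b$ and $0<\varepsilon<1/2$, put
\[
 W_b(R,\varepsilon):=\{(\lambda,a):\ R<b^m\lambda<b^2R\text{ and }\|b^ma\|<\varepsilon\text{ for some }m\ge0\}.
\]
This set is compatible with the gluing and is open in $X_b$. Given a point of $X_b$, every interval of length $2/R$ contains an interval of length $2\varepsilon/(b^2R)$ whose elements translate this point into $W_b(R,\varepsilon)$.

Let $B_1=B$ be large and generic, and set
\[
 U_1:=W_p(p,B^{-\delta_1})\times W_q(p^3B^{\delta_1},B^{-\delta_2}).
\]
We apply the preceding remark twice. For every state $\omega$ it gives an interval $J\subseteq[-1,1]$ of length $2p^{-3}q^{-2}B^{-\delta_1-\delta_2}$ with $\omega+J\times J\subseteq U_1$. For large $B$, the middle half of $J$ contains at least $B^{d_1}$ points which are $10/B$ apart, and these are safe moves. Hence $(U_1,B)$ is $(d_1,B)$-navigable. Let $Y_1,Y_2$ be the minimal sets which Proposition~\ref{prop:minimal} provides for $S=\{1,2\}$.

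Given $u>0$ and $v\in\R$, write $u=u_1/u_2$ with $u_1,u_2\ge1$. There are $m,n\ge0$ with $u_1=p^m\lambda_1$ and $u_2=q^n\lambda_2$, where $\lambda_1\in(1/2,p/2]$ and $\lambda_2\in(1/2,q/2]$. Take $\omega=((\lambda_1,p^{-m}v),(\lambda_2,0))$. By (ii) and invariance, every $x\in K_\omega$ satisfies $u_1x+v\in\widetilde Y_1$ and $u_2x\in\widetilde Y_2$. Therefore
\[
 u_1K_\omega+v\subseteq\widetilde Y_1\cap(u\widetilde Y_2+v),
\]
and the intersection has dimension at least $d$.

The set $Y_1$ is the orbit closure of any point $c_1$ as in Proposition~\ref{prop:minimal}. Put $\ell:=\log_pB$. By (i), there are integers $m_0<m_1<\cdots$ with $|m_{l+1}-m_l-\ell|<2$ and $\|p^{m_l}c_1\|<p^{-\delta_1\ell}$. Thus the $\lfloor\delta_1\ell\rfloor$ digits of $c_1$ after position $m_l$ are all $0$ or all $p-1$. After a prefix, the expansion of $c_1$ is therefore a concatenation of words of length greater than $\ell-2$, taken from a list of at most $8p^{(1-\delta_1)\ell+3}$ words. Counting the subwords of a given length yields
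\[
 \dim Y_1\le\frac{(1-\delta_1)\ell+6}{\ell-2},
\]
which is less than $s_1$ for large $B$. The same argument gives $\dim Y_2\le s_2$.
\end{proof}

\section{Steering the digit grids}\label{sec:steer}

We now prove Proposition~\ref{prop:steer}. After shrinking $O$, both $U$ and $O$ depend only on the first $k$ coordinates for some $k$. We may therefore assume that there are exactly $k$ bases. Let $|\cdot|$ be the Euclidean norm on $\R^k$. A phase $\theta\in G$ determines the numbers $\lambda_i$, and we put $\pi_i(\theta):=1/\lambda_i\in[2/b_i,2)$. The group $\R^k$ acts transitively on the states with phase $\theta$, with stabilizer $\prod_i\pi_i(\theta)\Z$.

A move translates all coordinates by the same amount, so it appears to give no control transversally to $\1$. After $n$ moves, however, the accumulated translation has length of order $B^n$ and winds around the torus. Many different paths must then end close to each other. From there on they can use the same moves, and their small difference is multiplied by $B$ at each step. If many such differences become visible at the same time, their sums approximate a segment in a new direction.

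Magnifying small differences is the basic device in~\cite{Fur67}. Combining exponential separation with repeated sums and an induction on subspaces follows Hochman's approach to self-similar measures~\cite{Hoch14,Hoch15}. The use of time windows of rapidly growing lengths is borrowed from Varj\'u~\cite{Var19}. In our setting the available moves depend on the state, so there is no convolution structure, and we argue directly.

\subsection{A separation estimate}

Independence of the bases enters only in this subsection. We use the following form of the Tur\'an--Nazarov inequality.

\begin{theorem}[Nazarov~\cite{Naz93}]\label{thm:Naz}
There is an absolute constant $A_0$ with the following property. If $f(t)=\sum_{i=1}^kc_ie^{\gamma_it}$ with real $\gamma_i$, and if $E\subseteq[0,1]$ has Lebesgue measure $|E|>0$, then
\[
 \sup_{[0,1]}|f|\le e^{\max_i|\gamma_i|}\,(A_0/|E|)^{k-1}\sup_E|f|.
\]
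\end{theorem}

Let $k\ge2$, fix a unit vector $w\in\R^k$, and put $C_0:=k(k+1)$. We call a phase $\theta$ \emph{$n$-good} if
\begin{equation}\label{eq:good}
 \Bigl|\sum_{i=1}^kw_ir_i\pi_i(\theta)\Bigr|>B^{-C_0n}
 \qquad\text{for all integers }r_i\text{ with }1\le|r_i|\le2b_iB^n.
\end{equation}

\begin{lemma}\label{lem:good}
For all large $n$, the set of $n$-good phases contains an open subset of $G$ of Haar measure greater than $1/2$.
\end{lemma}

\begin{proof}
The Lie algebra $\mathfrak g$ of $G$ is a rational subspace of $\R^k$ which contains $\alpha$. Its projection to any two coordinates is rational and contains a vector of irrational slope, so it is the whole plane. Hence there is $g\in\mathfrak g$ for which the numbers $\gamma_i:=-g_i\log b_i$ are pairwise distinct.

Fix $\theta\in G$ and integers $r_i\ne0$. For $t\in[0,1]$ we have $\pi_i(\theta+tg)=\pi_i(\theta)b_i^{m_i}e^{\gamma_it}$, where the integers $m_i$ depend on $t$ but are uniformly bounded. So at each $t$, the sum $\sum_iw_ir_i\pi_i(\theta+tg)$ agrees with one of boundedly many functions $f(t)=\sum_ic_ie^{\gamma_it}$. For each of them $\max_i|c_i|$ is bounded below. The exponentials are linearly independent, so $\sup_{[0,1]}|f|$ is bounded below too. All these bounds are independent of $\theta$ and the $r_i$.

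Let $0<\varepsilon\le1$. By Theorem~\ref{thm:Naz}, the sum has modulus at most $\varepsilon$ only for a set of $t\in[0,1]$ of measure $O(\varepsilon^{1/k})$. By Fubini's theorem and translation invariance, the phases with $|\sum_iw_ir_i\pi_i(\theta)|\le\varepsilon$ have Haar measure $O(\varepsilon^{1/k})$. Take $\varepsilon=B^{-C_0n}$ and sum over the $O(B^{kn})$ vectors in~\eqref{eq:good}. The phases which are not $n$-good then have measure $O(B^{-n})$. Finally, the functions $\pi_i$ are continuous outside a closed null subset of $G$, and there~\eqref{eq:good} is an open condition.
\end{proof}

\subsection{Detours with a common date}

By (N1), we can select at every state two safe moves which are at least $10/B$ apart. Fix such a selection and a starting state $\omega^*$. Every $\sigma\in\{0,1\}^{\N}$ then defines a path $\omega_0(\sigma)=\omega^*,\omega_1(\sigma),\ldots$, where $\omega_n(\sigma)$ depends on the first $n$ symbols. The phase of $\omega_n(\sigma)$ does not depend on $\sigma$.

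Let $V\subsetneq\R^k$ be a subspace containing $\1$, and let $P$ be the orthogonal projection onto $V^\perp$. A \emph{detour} of $\sigma$ on the window $[s,s']$ is a vector $z$ with $|z|\le1/2$ and $Pz\ne0$ such that
\[
 \omega_{s'}(\sigma')=\omega_{s'}(\sigma)+z
\]
for some $\sigma'$ which has the same first $s$ symbols as $\sigma$. Its \emph{date} is the integer $t$ with $1/B<B^{t-s'}|Pz|\le1$.

\begin{lemma}\label{lem:detours}
For all positive integers $N$ and $D$ there are a sequence $\sigma$ and an integer $t$ such that $\sigma$ has $N$ detours with date $t$ on pairwise disjoint windows in $[0,t-D]$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:good} with a unit vector $w\in V^\perp$, and we choose the symbols of $\sigma$ independently and uniformly. Let $n$ be large and put
\[
 h=h(n):=\Bigl\lfloor\frac{n\log2}{4k\log B}\Bigr\rfloor\ge1.
\]

We first consider a window $[s,s+n]$ for which the phase $\theta$ at time $s+n$ is $n$-good, and we condition on the first $s$ symbols. The $2^n$ possible states at time $s+n$ have the form $Z_B^n\omega_s+\xi\1$, where $\xi$ is $B^n$ times the composite of the $n$ moves. Different choices of the symbols give values $\xi,\xi'$ with $8\le|\xi-\xi'|\le2B^n$. Let $q(\xi)\in[0,2)^k$ be a representative of $\xi\1$ modulo $\prod_i\pi_i(\theta)\Z$. Divide $[0,2)^k$ into cells of diameter at most $B^{-h}$. For large $n$, at most $2^{n/2}$ cells are needed.

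Suppose that $\xi\ne\xi'$ and that $q(\xi),q(\xi')$ lie in the same cell. The vector $z=q(\xi')-q(\xi)$ has coordinates $z_i=\xi'-\xi-r_i\pi_i(\theta)$ with integers $1\le|r_i|\le2b_iB^n$. Since $w$ is orthogonal to $\1$, condition~\eqref{eq:good} gives
\begin{equation}\label{eq:range}
 B^{-C_0n}<|\langle w,z\rangle|\le|Pz|\le|z|\le B^{-h}.
\end{equation}
In particular, $z$ is a detour.

For $h\le u\le C_0n$, let $m_u(\xi)$ be the number of $\xi'$ for which $q(\xi')$ lies in the cell of $q(\xi)$ and $|Pq(\xi')-Pq(\xi)|\le B^{-u}$. By~\eqref{eq:range}, $m_{C_0n}=1$. On the other hand $\E(1/m_h)\le2^{-n/2}$, so Jensen's inequality gives $\E\log m_h\ge\frac n2\log2$.

A ball of radius $B^{-u}$ in $V^\perp$ can be split into at most $A=A(k,B)$ sets of diameter at most $B^{-u-1}$. The $\xi$ which belong to a given cell and project to a given one of these sets contribute at most $1$ to $\sum_\xi1/m_{u+1}(\xi)$. Interchanging the sums over $\xi$ and $\xi'$, we obtain $\E(m_u/m_{u+1})\le A$. Put $p_u:=\Prob(m_u>m_{u+1})$. We use $\log y\le\sqrt y$ and apply the Cauchy--Schwarz inequality twice:
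\[
 \frac n2\log2\le\sum_{h\le u<C_0n}\E\log\frac{m_u}{m_{u+1}}
 \le\sum_{h\le u<C_0n}\sqrt{Ap_u}
 \le\Bigl(AC_0n\sum_{h\le u<C_0n}p_u\Bigr)^{1/2}.
\]
Hence $\sum_up_u\ge cn$, where $c>0$ does not depend on $n$. If $m_u>m_{u+1}$, then $\sigma$ has a detour on $[s,s+n]$ with date $s+n+u$.

We now let the window vary. Let $\Delta_n(\sigma)$ be the set of integers $t$ for which $\sigma$ has a detour with date $t$ on a window contained in
\begin{equation}\label{eq:window}
 [\,t-(C_0+1)n,\ t-h(n)\,].
\end{equation}
The phases at the times $n,2n,3n,\ldots$ are equidistributed in $G$, because $B^n$ is generic. By Lemma~\ref{lem:good}, the estimate above applies to the windows $[jn,(j+1)n]$ for a set of $j$ of lower density at least $1/2$. Each of them contributes on average at least $cn$ elements to $\Delta_n(\sigma)$, and a given $t$ is contributed by at most $C_0$ of them. Therefore
\begin{equation}\label{eq:density}
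 \liminf_{H\to\infty}\frac1H\sum_{t=1}^H\Prob\bigl(t\in\Delta_n(\sigma)\bigr)\ge\frac{c}{2C_0}
 \qquad\text{for all large }n.
\end{equation}

Choose an integer $R>2C_0N/c$ and large integers $n_1<\cdots<n_R$ with $h(n_1)\ge D$ and $h(n_{l+1})>(C_0+1)n_l$. Summing~\eqref{eq:density} over these lengths, we find $\sigma$ and $t$ such that $t$ lies in at least $N$ of the sets $\Delta_{n_l}(\sigma)$. The corresponding intervals~\eqref{eq:window} are pairwise disjoint and end no later than $t-D$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:steer}}

With Lemma~\ref{lem:detours} in hand, we can add one direction at a time.

\begin{proof}[Proof of Proposition~\ref{prop:steer}]
Fix a state, and let $M$ be the closure of the set of states which can be reached from it by moves. It suffices to prove that $M=X$. Indeed, every state then has a finite sequence of moves leading into $O$. The same sequence works on a neighborhood of that state, and compactness of $X$ gives a uniform bound $n_0$.

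Being a move is an open condition on the state. Hence $\omega^\tau\in M$ whenever $\omega\in M$ and $\tau$ is a move at $\omega$. A safe move at $\omega$ is a move at $\omega+v$ for every $v\in Q(5/B)$. So for any state $\omega$,
\begin{equation}\label{eq:carry}
 \tau\text{ safe at }\omega,\quad v\in Q(5/B),\quad\omega+v\in M
 \quad\Longrightarrow\quad\omega^\tau+Bv\in M.
\end{equation}

Consider the subspaces $V\ni\1$ for which $M$ contains a set $\omega+(V\cap Q(r))$ with $r>0$. The line $\R\1$ is one of them, since all numbers within $5/B$ of a safe move are moves. Let $V$ be such a subspace of maximal dimension, and put
\[
 M_V:=\{\omega:\ \omega+(V\cap Q(4))\subseteq M\}.
\]
This set is closed. It is nonempty, because~\eqref{eq:carry} allows us to replace $r$ by $\min\{Br,5\}$ repeatedly. Moreover, for any state $\omega$,
\begin{equation}\label{eq:carryV}
 \tau\text{ safe at }\omega,\quad|o|\le\tfrac1{2B},\quad\omega+o\in M_V
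 \quad\Longrightarrow\quad\omega^\tau+Bo+v\in M_V\ \text{ for all }v\in V\cap Q(\tfrac12).
\end{equation}
To see this, take $v'\in V\cap Q(4)$ and apply~\eqref{eq:carry} to the vector $o+(v+v')/B\in Q(5/B)$.

Suppose that $V\ne\R^k$. We start the paths of the previous subsection at a state $\omega^*\in M_V$. Given $N$, choose $D$ with $NB^{-D}\le1/(2B)$. Lemma~\ref{lem:detours} provides $\sigma$, $t$ and detours $z_1,\ldots,z_N$ on disjoint windows $[s_j,s_j']$, realized by sequences $\sigma_j$. The vectors $y_j:=B^{t-s_j'}Pz_j$ lie in $V^\perp$ and satisfy $1/B<|y_j|\le1$. We claim that
\begin{equation}\label{eq:cube}
 \omega_{t-D}(\sigma)+B^{-D}\sum_{j\in J}y_j\in M_V\qquad\text{for every }J\subseteq\{1,\ldots,N\}.
\end{equation}

Fix $J$. For $0\le n\le t-D$, put $\widehat\omega_n:=\omega_n(\sigma_j)$ if $s_j\le n<s_j'$ for some $j\in J$, and $\widehat\omega_n:=\omega_n(\sigma)$ otherwise. The two expressions agree at $n=s_j$. Put also
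\[
 o_n:=\sum_{j\in J,\ s_j'\le n}B^{n-t}y_j,\qquad\text{so that}\qquad|o_n|\le NB^{-D}\le\frac1{2B}.
\]
We show by induction that $\widehat\omega_n+o_n\in M_V$. This holds for $n=0$. For the step from $n$ to $n+1$, apply~\eqref{eq:carryV} to the safe move which the path currently followed makes at $\widehat\omega_n$. If $n+1$ is not one of the times $s_j'$ with $j\in J$, we take $v=0$. If $n+1=s_j'$ with $j\in J$, the move leads to $\omega_{n+1}(\sigma)+z_j$, and we take $v=Pz_j-z_j$. This vector lies in $V$ and has length at most $1/2$. In both cases the resulting state is $\widehat\omega_{n+1}+o_{n+1}$. This proves~\eqref{eq:cube}.

Let $m$ be a large integer. If $N$ is large enough, then after relabeling, $y_1,\ldots,y_m$ all lie within $1/m$ of $y_1$. The set $F$ of the partial sums $y_1+\cdots+y_l$, $0\le l\le m$, is then within Hausdorff distance $2$ of the segment $[0,m]y_1$, whose length exceeds $m/B$. By~\eqref{eq:cube}, $M_V$ contains a set $\omega+B^{-D}F$, and all vectors in $B^{-D}F$ have length at most $1/(2B)$. As long as this bound holds,~\eqref{eq:carryV} with $v=0$ dilates the set by a further factor $B$. We end with a state $\omega'$ and a dilate $F'$ of $F$ such that
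\[
 \omega'+F'\subseteq M_V,\qquad\frac1{2B}<\max_{y\in F'}|y|\le\frac12.
\]
Now let $m\to\infty$ along a subsequence on which $\omega'$ and $F'$ converge. The limit of the sets $F'$ is a segment $[0,1]y$ with $0\ne y\in V^\perp$. Since $M_V$ is closed, it contains a set $\omega''+[0,1]y$. Then $M$ contains the translates of $\omega''+y/2$ by all sufficiently small vectors of $V\oplus\R y$. This contradicts the maximality of $V$.

Thus $V=\R^k$. By~\eqref{eq:carryV}, safe moves lead from $M_V$ to $M_V$. The phases of the states in $M_V$ therefore form a nonempty closed set which is mapped into itself by the rotation by $-(\log B)\alpha$. This set is all of $G$. Since $\pi_i<2$, the set $\omega+Q(4)$ contains all states with the same phase as $\omega$. Hence $M=X$.
\end{proof}

\end{document}
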